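# QCD radiation in off-shell Higgs production through gluon fusion: all-order universality and its leading violation

Claude

*Autonomous unpublished manuscript*

## Abstract

Measurements of the Higgs boson width require a model of the QCD radiation accompanying the off-shell signal, the continuum background and their interference. We determine analytically how these three radiation patterns are related. At leading power, the ratio of interference to signal is independent of the hadronic final state to all orders in the strong coupling. We then compute, in closed form, the leading terms that distinguish the three processes at the first emission. With $Q$ and $p_T$ the mass and transverse momentum of the $Z$ pair, the interference-to-signal ratio changes by a term of order $(p_T^2/Q^2)\ln(Q^2/p_T^2)$. The background-to-signal ratio changes by a positive term of order $(p_T^2/Q^2)\ln^2(Q^2/p_T^2)$. Both terms come from massless quark loops, and both coefficients hold for any top-quark mass. The results constrain how modeling uncertainties are correlated and provide analytic benchmarks for event generators.

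## 1 Introduction

The Higgs boson is too narrow for its line shape to be resolved at the LHC. Its width is instead inferred by comparing the on-shell rate with the high-mass tail of $gg\to H^*\to ZZ$ [1–3]. In this tail the signal interferes destructively with the loop-induced continuum $gg\to ZZ$, so the measurement depends on the relative size of three contributions.

The continuum is known at next-to-leading order (NLO) with full top-mass dependence [4], and all three contributions have been matched to parton showers [5]. Coelho Lopes de Sá, Javurkova, Lazzeretti and Röntsch [6] compared this description with jet merging in MadGraph and Sherpa. They found markedly different transverse-momentum spectra and parameter variations of up to 40–50%. The next order would require three-loop $gg\to ZZ$ and two-loop $gg\to ZZg$ amplitudes. A recent CMS analysis therefore applies the higher-order corrections of the signal to the background and interference as well [7].

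Several results support such a transfer. It holds for soft-gluon corrections near threshold [8], and it is implicit in the resummation formulae for transverse momentum [9] and jet vetoes [10]. Linearly polarized gluons limit it for the background [9,11]. The one-jet interference has been computed in Refs. [12,13], and Ref. [13] observed numerically that its ratio to the signal depends only weakly on the jet cut.

Much less is known analytically about how this universality fails. Power corrections in $p_T$ have been derived for Drell–Yan and heavy-top Higgs production [14], and next-to-soft universality for color singlets is discussed in Ref. [15]. Czakon, Eschment and Schellenberger obtained the complete next-to-soft expansion of massless one-loop amplitudes [16]. The $p_T$ spectrum, however, requires one more order in the soft expansion. Universality beyond next-to-soft order is the subject of Ref. [17].

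In this paper we first extend the leading-power statement to general radiation observables, including jet multiplicities and sub-leading jets. This is a short extension of the helicity arguments of Refs. [9,10]. Our main results are Eqs. (11) and (13), which give the leading violation of universality for the interference and the background. To our knowledge, neither has been obtained before. No simulation is used.

Sec. 2 sets up the calculation. Sec. 3 states and derives the results, Sec. 4 discusses their consequences for modeling uncertainties, and Sec. 5 concludes. An angular integral is evaluated in App. A.

## 2 Analytic Setup

We fix conventions in Sec. 2.1, identify the terms that matter at small $p_T$ in Sec. 2.2, and express them through a unitarity cut in Sec. 2.3.

### 2.1 Amplitudes and Parameters

We label the signal, background and interference by $S$, $B$ and $I$. As in Ref. [6], we use five massless flavors and a massive top quark, and keep background diagrams with at least one vector boson attached to a closed loop. The $Z$ pair has mass $Q$, rapidity $Y$ and transverse momentum $p_T$. Except in Sec. 3.1, the $Z$ bosons are on shell and summed over polarizations, with $Q>2m_Z$ and $Q\ne2m_t$. We write $\bar x=1-x$ for any momentum fraction, and

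$$r=\frac{m_Z^2}{Q^2},\qquad \beta=\sqrt{1-4r},\qquad L=\ln\frac{Q^2}{p_T^2}.$$

The quark vertices are $ig\gamma^\mu t^a$, with $\mathrm{Tr}\,t^at^b=\delta^{ab}/2$, and $ig_Z\gamma^\mu(v_f-a_f\gamma_5)$. Here $g_Z=m_Z/v$, $a_f=\pm\frac12$ and $v_f=a_f-2e_f\sin^2\theta_W$. For $\sin^2\theta_W=0.22262$, the massless flavors give

$$G_+=\sum_f(v_f^2+a_f^2)=1.703,\qquad G_-=2\sum_fv_fa_f=1.461 .$$

The Born signal amplitude is $\delta^{a_1a_2}e_{12}F_S\,\epsilon_a^*\!\cdot\epsilon_b^*$, where

$$e_{12}=\epsilon_1\!\cdot\epsilon_2-\frac{\epsilon_1\!\cdot p_2\;\epsilon_2\!\cdot p_1}{p_1\!\cdot p_2},\qquad F_S=\frac{\alpha_sg_Z^2}{3\pi}\mathcal F,\qquad \mathcal F=\frac{Q^2F_t}{Q^2-m_H^2}. \tag{1}$$

$F_t$ is the usual top-quark triangle, normalized to one for $m_t\to\infty$. The polarization sum is $N=\sum|\epsilon_a\cdot\epsilon_b|^2=2+(1-2r)^2/(4r^2)$.

With or without radiation, the signal depends on the $Z$ directions only through $\epsilon_a^*\cdot\epsilon_b^*$. The angle-integrated interference therefore involves only the *projected* background amplitude

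$$\overline{\mathcal M}=\Big\langle\sum_{\rm pol}(\epsilon_a\!\cdot\epsilon_b)\,\mathcal M_B\Big\rangle ,$$

where the brackets average over directions in the $ZZ$ rest frame. For massless quarks, current conservation turns the polarization sum into a contraction with $g_{\mu\nu}$. This object is closely related to the $ZZ$ cut of the electroweak $gg\to Hg$ amplitude of Ref. [18].

At Born level we write $\overline{\mathcal M}=\delta^{a_1a_2}e_{12}F_B$, so that

$$\Big(\frac{d\sigma_I}{d\sigma_S}\Big)_{\rm LO}=\frac2N\,\mathrm{Re}\frac{F_B}{F_S}. \tag{2}$$

The explicit form of $F_B$ will not be needed.

### 2.2 Expansion at Small Transverse Momentum

Consider one additional parton, with all parton momenta taken as incoming and $s_{ij}=2p_i\cdot p_j$. For an emitted parton 3, define $\tau_i=-s_{i3}/s_{12}>0$, so that $p_T^2=\tau_1\tau_2s_{12}$. Let $R_X$ be the squared or interfered amplitude for $X=S,B,I$. It is averaged over initial spins and colors and over the azimuth of the $Z$ pair in the Collins–Soper frame. Its Born counterpart is $R_X^0$.

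We use expansion by regions [19]. At non-forward Born kinematics, the soft limit of a massless one-loop amplitude has a hard, two collinear and a soft region [16]. They scale as $1$, $\tau_1^{-\epsilon}$, $\tau_2^{-\epsilon}$ and $(\tau_1\tau_2)^{-\epsilon}$. At each order these factors multiply integer powers of $\tau_i$ and polynomials in the transverse momentum of parton 3. A top loop has only the hard region.

Our amplitudes are finite. If $c_h,c_1,c_2,c_s$ are the double poles of the four regions, pole cancellation gives $c_1=c_2=-c_s$. The double logarithms then combine into $c_s\ln\tau_1\ln\tau_2$, so the amplitude is at most linear in each $\ln\tau_i$. After the azimuthal average, only integer powers of $\tau_1$ and $\tau_2$ remain.

The projected amplitude also includes forward $Z$ bosons. There the box has a double-parton-scattering singularity [20], in which both gluons split into collinear pairs that annihilate pairwise. This region contributes nothing, for the following reason. The two mass-shell conditions fix the longitudinal fractions of the pairs, with a non-zero Jacobian for $\beta>0$. The integral over the $Z$ transverse momentum makes their transverse loop momenta independent. In any diagram parton 3 attaches to at most one pair, so the integral for the other pair is scaleless.

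By collinear factorization [21], the residue of $R_X$ at $\tau_i=0$ is $R_X^0$ times a splitting function that does not depend on $X$. Hence

$$E_X=R_X-\frac{R_X^0}{R_S^0}R_S$$

contains no negative powers of $\tau_1$ or $\tau_2$. In each $\ln\tau_i$, $E_I$ is at most linear and $E_B$ at most quadratic.

At fixed $Q$, $Y$ and $p_T$, the hadronic cross-section is an integral over the rapidity of parton 3. It contains a plateau of length $L+O(1)$, on which $\ln\tau_1$ runs uniformly from $-L$ to $0$ and $\ln\tau_1\tau_2=-L$. On the plateau the parton densities take their Born arguments $x_{1,2}=Qe^{\pm Y}/\sqrt s$, up to $O(\tau_i)$. The leading soft terms are

$$R_X^{gg}=\frac{4g^2C_A}{p_T^2}R_X^0,\qquad R_X^{qg}=\frac{2g^2C_F}{\tau_1Q^2}R_X^0 . \tag{3}$$

Terms of $E_X$ with a positive power of $\tau_i$ are confined to the ends of the plateau. They integrate to $O(L)$ for $I$ and $O(L^2)$ for $B$. Terms of order $\tau_1^0\tau_2^0$ gain one more power of $L$. We therefore need only their highest logarithms, whose plateau averages are

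$$\ln\tau_i\to-L/2,\qquad \ln^2\tau_i\to L^2/3 . \tag{4}$$

### 2.3 The Two-Particle Cut

The coefficient of $\ln(-s_{13})$ can be computed with $p_3$ of positive energy and then crossed. Tree amplitudes with only gluons and $Z$ bosons vanish, so the only cut at small $s_{13}$ is through a massless quark pair:

$$\mathcal M\big|_{\ln(-s_{13})}=-\frac1{16\pi^2}\int_0^1\!dx\oint\frac{d\omega}{2\pi i\,\omega}\sum\mathcal M(g_1g_3\to q\bar q)\,\mathcal M(q\bar qg_2\to ZZ). \tag{5}$$

Here $\omega$ is the azimuthal phase of the quark. The fractions of $p_1+p_3$ carried by the quark and by gluon 3 are $x$ and $y=s_{23}/(s_{12}+s_{23})$.

We use $[ji]=\langle ij\rangle^*$ and, with $\sigma=\sqrt{s_{13}}$, the spinors

$$\lambda_q=(\sigma\omega\sqrt{\bar x},\sqrt x),\quad \lambda_{\bar q}=(-\sigma\omega\sqrt x,\sqrt{\bar x}),\quad \lambda_3=(\sigma\sqrt{\bar y},\sqrt y),$$

$$\lambda_1=(-\sigma\sqrt y,\sqrt{\bar y}),\quad \lambda_2=(\sqrt{s_{12}+s_{23}},0).$$

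Incoming gluons have $\epsilon_i^+=\langle i|\gamma|j]/(\sqrt2[ij])$ and $\epsilon_i^-=\langle j|\gamma|i]/(\sqrt2\langle ji\rangle)$, with reference momentum $j$. Then $e_{12}=1$ for $h_1=h_2=+$.

The first amplitude in Eq. (5) vanishes unless $h_3=-h_1$. By parity we may take $h_1=+$ and $h_3=-$. If each gluon is the reference for the other, both polarizations are proportional to $n^\mu=\langle1|\gamma^\mu|3]$ and the three-gluon vertex drops out. The coefficient of $t^{a_3}t^{a_1}$ is then $-g^2(n\cdot k_q)\,\bar u\,\gamma\!\cdot\! n\,v/(s_{13}s_{q3})$.

We call the quark chirality A if $\bar u=\langle q|$ and B if $\bar u=[q|$. Inserting the spinors gives

$$U_A=2g^2\frac{(c\omega+d)^3}{\omega(b\omega-a)},\qquad U_B=-2g^2\frac{(c\omega+d)(a\omega-b)^2}{\omega(b\omega-a)}, \tag{6}$$

where $a=\sqrt{x\bar y}$, $b=\sqrt{\bar xy}$, $c=\sqrt{\bar x\bar y}$ and $d=\sqrt{xy}$.

Let $[U]_m$ be the coefficient of $\omega^m$ in $U/(2g^2)$ on the unit circle. We expand the denominator in $b\omega/a$ for $x>y$ and in its inverse for $x<y$. This gives

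$$[U_A]_1=\frac{\bar x\,[\bar y^3-\theta(x-y)]}{\sqrt{y\bar y^3}},\qquad [U_B]_1=-\frac{x^2\bar y^3-(x-y)^2\theta(x-y)}{x\sqrt{y\bar y^3}}, \tag{7}$$

$$[U_A]_0=\sqrt{x\bar x}\,\Big[\Big(3\bar y+\frac{\bar y^2}{y}\Big)\theta(y-x)-\Big(3y+\frac{y^2}{\bar y}\Big)\theta(x-y)\Big]. \tag{8}$$

For small $y$, the same expansion gives $[U_B]_0=O(\min(\sqrt x,\,y/\sqrt x))$.

The other color ordering is the charge conjugate of this one. It has the opposite sign and $G_-\to-G_-$. The sum over orderings and flavors thus produces

$$(G_+\pm G_-)\,\mathrm{Tr}\,t^{a_1}t^{a_2}t^{a_3}-(G_+\mp G_-)\,\mathrm{Tr}\,t^{a_2}t^{a_1}t^{a_3}=\tfrac12\big(iG_+f^{a_1a_2a_3}\pm G_-d^{a_1a_2a_3}\big), \tag{9}$$

where the sign is set by the chirality.

## 3 Differential Cross-Sections with QCD Radiation

We first state the three results and then derive them in turn.

**Leading power.** Suppose all radiation has transverse momentum small compared with the hard scales, and average over the overall azimuth of the leptons. Let $\mathcal O$ be any hadronic observable that is invariant under reflection in a plane containing the beam. At fixed $Q$, $Y$ and remaining lepton variables $\Phi$,

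$$\frac{d\sigma_I(\mathcal O)}{d\sigma_S(\mathcal O)}=\varrho(Q,\Phi) \tag{10}$$

to all orders in $\alpha_s$, up to power corrections. The function $\varrho$ does not depend on $\mathcal O$.

**Interference.** At the order of the first emission, for fixed $Q$ and $Y$, and integrated over the $Z$ directions,

$$\boxed{\frac{d\sigma_I/dp_T^2}{d\sigma_S/dp_T^2}=\Big(\frac{d\sigma_I}{d\sigma_S}\Big)_{\rm LO}+\frac{3G_+}{N}\,\mathrm{Re}\Big[\frac{J_g-\frac49\rho J_q}{\mathcal F}\Big]\frac{p_T^2}{Q^2}L+O\Big(\frac{p_T^2}{Q^2}\Big).} \tag{11}$$

Here $\rho=\sum_{i=1,2}\sum_q[f_q(x_i)+f_{\bar q}(x_i)]/f_g(x_i)$, and

$$\begin{aligned}J_g&=8+\frac1r+\frac{2(1+6r)\Theta-4(1+2r)\Lambda}{\beta}-2\pi i\,\frac{3-10r-12r^2}{\beta^2},\\ J_q&=-1+\frac{2r(\Lambda-\Theta)}{\beta}-\frac{4\pi i\,r^2}{\beta^2}.\end{aligned} \tag{12}$$

The functions appearing in Eq. (12) are

$$\Lambda=\ln\frac{1+\beta}{1-\beta},\qquad \Theta=\frac{\Lambda^2}2-\frac{\pi^2}6+2\Lambda\ln(1+e^{-\Lambda})-2\,\mathrm{Li}_2(-e^{-\Lambda})+i\pi\Lambda .$$

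**Background.** At the same order, for a fixed Collins–Soper angle $0<\theta<\pi$ and integrated over the azimuth,

$$\boxed{\frac{d\sigma_B/dp_T^2}{d\sigma_S/dp_T^2}=\Big(\frac{d\sigma_B}{d\sigma_S}\Big)_{\rm LO}+\frac{3\,(G_+^2+\frac59G_-^2)\,\mathcal T}{4N|\mathcal F|^2}\,\frac{p_T^2}{Q^2}L^2+O\Big(\frac{p_T^2}{Q^2}L\Big).} \tag{13}$$

The positive function $\mathcal T$ is that of tree-level $q\bar q\to ZZ$ [22]:

$$\mathcal T=\frac tu+\frac ut+\frac{4m_Z^2Q^2}{tu}-m_Z^4\Big(\frac1{t^2}+\frac1{u^2}\Big),\qquad t,u=m_Z^2-\frac{Q^2}2(1\mp\beta\cos\theta).$$

### 3.1 Leading Power

The only dynamical input is the leading-power matching of a single gluon-fusion scattering onto two-gluon helicity operators [10,23]. For a hadronic state $X$, it reads

$$\mathcal M=\sum_{h_1,h_2}\big(C^S_{h_1h_2}+C^B_{h_1h_2}\big)\,W_{h_1h_2}(X).$$

The hard coefficients $C$ depend on the leptons but not on $X$. The matrix elements $W$ are the same for signal and background. We do not assume that $W$ factorizes further into beam and soft functions.

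Rotating the leptons by $\phi$ about the beam multiplies $C_{h_1h_2}$ by $e^{i(h_1-h_2)\phi}$. The azimuthal average therefore removes all interference between helicity states, except that between $++$ and $--$.

Define $C_{s,p}=(C_{++}\pm C_{--})/\sqrt2$, and likewise $W_{s,p}$. A reflection reverses both helicities, so $W_sW_p^*$ is odd and drops out of $\mathcal O$. The reflection also equates the weights of $+-$ and $-+$, which we call $w_2$. A scalar has only $C_s^S\neq0$. With $w_{s,p}=\sum_X\mathcal O(X)|W_{s,p}(X)|^2$, summed over spins, we find

$$\begin{aligned}d\sigma_S&=|C_s^S|^2\,w_s,\qquad d\sigma_I=2\,\mathrm{Re}(C_s^{S*}C_s^B)\,w_s,\\ d\sigma_B&=|C_s^B|^2w_s+|C_p^B|^2w_p+\big(|C^B_{+-}|^2+|C^B_{-+}|^2\big)w_2 .\end{aligned} \tag{14}$$

This proves Eq. (10), with $\varrho=2\,\mathrm{Re}(C_s^B/C_s^S)$. The background involves two further radiation patterns, $w_p$ and $w_2$, so the same all-order statement does not follow for it.

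### 3.2 The Interference

Appendix A shows that, at leading order in $s_{13}$, the projected tree amplitudes for $q\bar qg_2^+\to ZZ$ with unit $Z$ couplings are

$$H_A=-\frac{4\sqrt2\,g}{Q^4}\langle2\bar q\rangle^2[\bar qq]\,h(\bar x),\qquad H_B=\frac{4\sqrt2\,g}{Q^4}\langle2q\rangle^2[\bar qq]\,h(x). \tag{15}$$

With $z_\pm=(1\pm\beta)/2$, the weight function is

$$h(\xi)=\frac1\beta\int_{z_-}^{z_+}\frac{z\bar z\,dz}{(r-\xi z+i0)^2}-\frac{2\pi i}{\beta^2}\sum_\pm z_\pm^2\,\delta(\xi-z_\pm). \tag{16}$$

It is analytic outside $[z_-,z_+]$, and in particular at $\xi=0$ and $\xi=1$.

**The $gg$ channel.** Since $[\bar qq]=\sqrt{s_{13}}/\omega$, the cut selects the coefficients in Eq. (7). The $x$ integral produces

$$\Psi(y)=2\bar y^3\!\int_0^1\!\xi^2h\,d\xi-\int_0^{\bar y}\!\xi^2h\,d\xi-\int_y^1(\xi-y)^2h\,d\xi .$$

Only the $f^{a_1a_2a_3}$ part of Eq. (9) interferes with the signal. For this part, Eq. (5) gives

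$$\overline{\mathcal M}_{++-}=-i\sqrt2\,gf^{a_1a_2a_3}\sqrt{\frac{\bar y^3}{y\,s_{13}}}\,\Big[F_B-\frac{\alpha_s}{\pi}g_Z^2G_+\frac{\Psi(y)}{\bar y^3}\frac{s_{13}}{Q^2}\ln\frac{-s_{13}}{Q^2}+O(s_{13})\Big]. \tag{17}$$

The first term is the usual collinear limit. Its sign follows from the eikonal factor $-igf^{a_1a_2a_3}(p_1\!\cdot\epsilon_3/p_1\!\cdot p_3-p_2\!\cdot\epsilon_3/p_2\!\cdot p_3)$.

The function $\Psi$ is analytic at $y=0$. It can therefore be continued to the emission region $y<0$, and no term $\ln\tau_1\ln\tau_2$ arises. Its expansion is

$$\Psi(y)=yJ_g+O(y^2),\qquad J_g=h(1)+\int_0^1(2\xi-6\xi^2)\,h(\xi)\,d\xi . \tag{18}$$

In the soft limit $ys_{13}=p_T^2$. Adding the $s_{23}$ cut by Bose symmetry, the bracket in Eq. (17) becomes

$$F_B+\frac{\alpha_s}{\pi}g_Z^2G_+J_g\,\frac{p_T^2}{Q^2}L .$$

The amplitude $\overline{\mathcal M}_{+++}$ has an eikonal factor of the same modulus and no such cut. The helicity average thus halves the correction. The amplitudes with $h_1\neq h_2$ follow from Eq. (17) by permutation. Their logarithms contribute to $E_I$ only at order $\tau_i^3$, because $\Psi(\bar y)=O(y^3)$.

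**The $qg$ channel.** The quark emits a gluon of virtuality $s_{13}$. Gauge invariance allows a single projected form factor $F(s_{13})$, which multiplies the same tensor as in the signal. For a transverse virtual gluon of positive helicity, the vertices replacing Eq. (6) are

$$U_A=-\sqrt2\,g\,\bar x\,\omega\sqrt{s_{13}},\qquad U_B=\sqrt2\,g\,x\,\omega\sqrt{s_{13}} .$$

With the color factor $1/2$, Eq. (5) gives

$$F(s_{13})=F_B-\frac{2\alpha_s}{\pi}g_Z^2G_+J_q\frac{s_{13}}{Q^2}\ln\frac{-s_{13}}{Q^2}+O(s_{13}),\qquad J_q=\int_0^1\xi^2h(\xi)\,d\xi . \tag{19}$$

Diagrams with a $Z$ boson on the open quark line have no small virtuality and give no logarithm. The $q\bar q$ channel is regular as $p_T\to0$.

**Sum of the channels.** We weight the two channels with Eq. (3) and their parton densities, and apply Eq. (4). The result is equivalent to replacing $F_B$ in Eq. (2) by

$$F_B+\frac{\alpha_s}{2\pi}g_Z^2G_+\Big(J_g-\frac{C_F}{C_A}\rho J_q\Big)\frac{p_T^2}{Q^2}L .$$

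This is Eq. (11). The moments $J_g$ and $J_q$ are evaluated in App. A.

Two checks are available. First, for constant $h$ the quark pair has spin one and cannot couple to two gluons of opposite helicity. Indeed $\Psi$ then vanishes identically. Second, in the high-energy limit $y\to-\infty$, the $gg$ amplitude must reduce to the exchange of one off-shell gluon. Since $h(\xi)=O(\xi^{-2})$, we have $\Psi/\bar y^3\to2J_q$. The bracket in Eq. (17) then reproduces the separately computed Eq. (19) in both sign and normalization.

### 3.3 The Background

We now keep the $Z$ directions fixed. Let $p_3=O(\delta)$ and write $\mathcal M=\mathcal M_{-1}+\mathcal M_0+\mathcal M_1+\dots$ in powers of $\delta$. The terms of order $\tau_1^0\tau_2^0$ in $R_B$ come from

$$|\mathcal M_0|^2+2\,\mathrm{Re}\,\mathcal M_{-1}^*\mathcal M_1 . \tag{20}$$

The eikonal term $\mathcal M_{-1}$ has no logarithms. We need the double logarithms of Eq. (20).

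**The double logarithm of the amplitude drops out.** The only scalar box, triangle or bubble containing $\ln\tau_1\ln\tau_2$ is the box with adjacent massless corners $1,3,2$. Its coefficient is a quadruple cut [24]. On that cut, the two quark momenta next to gluon 3 are $O(\delta)$. Adjacent three-point vertices must be of opposite type, which forces $h_1=h_2$.

The quark line through these three corners is nominally $O(\delta^2)$. At that order, equal gluon helicities select the same type of Weyl spinor for $p_1$ and $p_2$. These spinors are joined by five Dirac matrices, so the term vanishes and the cut is $O(\delta^3)$. The scalar box is $O(\delta^{-2})$, so the double logarithm first appears in $\mathcal M_1$.

There it multiplies the fourth corner, which is the tree amplitude for $q\bar q\to ZZ$. This has angular momentum $\pm1$ along the beam. The Born amplitude in $\mathcal M_{-1}$ has angular momentum $0$ or $\pm2$. Their product vanishes in the azimuthal average.

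**The single logarithm of $\mathcal M_0$.** Its coefficient does not depend on the rapidity of gluon 3. A factor $(\tau_1/\tau_2)^m$ with $m\ne0$ would be at least of leading power in one collinear limit, where no logarithm occurs. We may therefore take $s_{13}\to0$ first and $y\to0$ afterwards.

In the first limit, the tree amplitude for $q\bar qg_2\to ZZ$ is independent of $\omega$. It grows at most as $(x\bar x)^{-1/2}$ at the endpoints, and its poles inside $0<x<1$ are not pinched for $0<\theta<\pi$. By Eq. (8) and the bound on $[U_B]_0$, the only contribution surviving as $y\to0$ is

$$[U_A]_0\simeq\frac{\sqrt x}{y}\,\theta(y-x).$$

In this region the soft quark absorbs gluon 2. The singular term exists only for $h_2=h_3$. Up to a phase, it equals $\sqrt2\,g\,T/(Q\sqrt x)$, where $T$ is the $q\bar q\to ZZ$ helicity amplitude with unit couplings. The remaining integral is $\int_0^ydx/y=1$. Including Eq. (9), and up to a phase,

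$$\mathcal M_0\big|_{\log}=\frac{\sqrt2\,g^3g_Z^2}{16\pi^2Q}\big(iG_+f^{a_1a_2a_3}\pm G_-d^{a_1a_2a_3}\big)\,T\,\ln\tau_1,\qquad h_3=h_2=-h_1 . \tag{21}$$

For $h_3=h_1=-h_2$, the same expression holds with $\ln\tau_2$. Eq. (21) is an instance of the flavor-off-diagonal soft terms of Ref. [16].

We can check its normalization against the quark-loop five-gluon amplitude $A^{[1/2]}_{5;1}(1^-,2^-,3^+,4^+,5^+)$ of Ref. [25]. The coefficient of $\ln(-s_{23})$ in that amplitude can be written as

$$\frac{A_5^{\rm tree}}{16\pi^2}\Big(\alpha+\alpha^2+\frac23\alpha^3\Big),\qquad \alpha=\frac{\langle23\rangle[34]\langle41\rangle}{\langle12\rangle(s_{51}-s_{23})}.$$

As gluon 3 becomes soft, its modulus tends to $|A_4^{\rm tree}(1^-,2_q^-,4_{\bar q}^+,5^+)|/(16\pi^2\sqrt{|s_{24}|})$. This agrees with the coefficient of each color trace in Eq. (21), after including a factor $2\sqrt2$ for the different normalization of the generators.

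**The cross-section.** We square Eq. (21), using $\sum f^2=24$, $\sum d^2=40/3$ and $\sum|T|^2=8\mathcal T$. The corresponding sum for the soft signal amplitude is $192g^2N|F_S|^2/p_T^2$. At double-logarithmic accuracy,

$$\frac{E_B}{R_S}=\frac{9\,(G_+^2+\frac59G_-^2)\,\mathcal T}{8N|\mathcal F|^2}\,\frac{p_T^2}{Q^2}\big(\ln^2\tau_1+\ln^2\tau_2\big).$$

In the $qg$ channel, the cut of the off-shell gluon vertex is $O(s_{13})$ when contracted with the conserved quark current. This cancels the propagator. The logarithm then multiplies a current of order $\delta^{1/2}$, so its square is suppressed on the plateau. Applying Eq. (4) to the $gg$ channel gives Eq. (13).

## 4 Impact on Theoretical Uncertainties

For an off-shell signal strength $\mu$, Eq. (10) gives

$$d\sigma(\mu)-d\sigma_B=(\mu+\sqrt\mu\,\varrho)\,d\sigma_S .$$

Any change in the description of soft and collinear radiation must therefore rescale the signal and interference by the same factor. In this region, shower and matching variations such as those of Ref. [6] should be fully correlated between the two at fixed $Q$, $Y$ and $\Phi$.

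The missing higher-loop continuum amplitudes affect the leading-power interference only through the normalization $\varrho$. Its small-$p_T$ shape can thus be computed with the third-order resummation ingredients available for Higgs production [26].

Eqs. (11) and (13) give the leading error made by using a common radiation pattern for the first emission. As an example, take $Q=250$ GeV and the masses of Ref. [6]. Then $\mathrm{Re}\,J_g=6.75$, $\mathrm{Re}\,J_q=-0.62$, $N=9.61$ and $\mathcal F=1.54$, so the shifts from the Born ratios are

$$\Delta\frac{d\sigma_I}{d\sigma_S}\simeq(2.3+0.09\rho)\frac{p_T^2}{Q^2}L,\qquad \Delta\frac{d\sigma_B}{d\sigma_S}\Big|_{\theta=\pi/2}\simeq0.76\,\frac{p_T^2}{Q^2}L^2 .$$

At $p_T=20$ GeV, the merging scale of Ref. [6], these terms are about $0.08$ (for $\rho$ of order one) and $0.12$. Terms with fewer logarithms may be comparable at this value of $p_T$. The factors $1/r$ and $1/\beta^2$ in Eq. (12) also show that the expansion requires $p_T\ll m_Z$ and $p_T\ll\beta Q$.

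The interference-to-signal ratio is also a useful diagnostic for event samples. Table 1 shows the values implied by the cross-sections published in Ref. [6].

| Sample | $\sigma_I$ [fb] | $\sigma_I/\sigma_S$ |
|---|---|---|
| Powheg, LO | $-0.195(1)$ | $-2.23(2)$ |
| Powheg, NLO+PS | $-0.426(14)$ | $-2.42(8)$ |
| Sherpa, 0+1 jet | $-0.190(1)$ | $-2.04(2)$ |
| MadGraph, 0+1 jet | $-0.113(5)$ | $-1.24(5)$ |

*Table 1: The interference, obtained by subtracting the signal and background from the full cross-section in Tables 1 and 2 of Ref. [6]. Errors are added in quadrature.*

The Powheg and Sherpa ratios stay within 10% of the LO value, although their signal rates differ by almost a factor of two. The MadGraph ratio is about 45% smaller in magnitude than at LO.

These numbers are integrated over $Q$ and include hard radiation, so Eq. (10) does not force them to agree. It does show that soft and collinear radiation cannot change the ratio at fixed Born kinematics, and the two merged samples use the same matrix elements for hard emission. A relative offset of about 4% between the MadGraph background and full samples would account for the difference from Sherpa. The published numbers do not identify the cause, but this normalization should be checked.

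## 5 Conclusion

We have related the QCD radiation in the off-shell Higgs signal, the continuum background and their interference. At leading power, the interference has exactly the radiation pattern of the signal for all reflection-symmetric observables.

At the first emission, the leading departures from a common pattern are given in closed form by Eqs. (11) and (13). The interference term is a logarithm two orders beyond the eikonal approximation, together with a soft-quark contribution of the same order. The background term is positive and is fixed by the tree-level $q\bar q\to ZZ$ amplitude. Neither term is generated by a shower with process-independent splitting functions.

These results do not improve the accuracy of the total rate, and they do not describe radiation with $p_T\sim Q$. The power corrections are obtained at leading logarithmic accuracy for on-shell $Z$ bosons, and Eq. (13) excludes the forward direction. Natural next steps are the subleading logarithms and the resummation of the two terms found here.

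## A The projected tree amplitude

We set $Q=1$. After contraction with $g_{\mu\nu}$ and the angular average, the six diagrams for $q\bar qg_2\to ZZ$ are equal in pairs. Let $q_a$ be the $Z$ boson nearest the quark, and define

$$\ell=k_q-q_a,\qquad D=\ell^2+i0,\qquad D'=(\ell+p_2)^2+i0 .$$

A hat denotes contraction with Dirac matrices.

If the gluon is attached next to the quark, the diagram is $-2g\,\bar v\,\hat q_b(\hat k_q+\hat p_2)\hat\epsilon_2u/(D's_{q2})$. The average of $q_b/D'$ is a combination of $k_{\bar q}$ and the total momentum. By the Dirac equation, the diagram is then proportional to $\bar v\hat\epsilon_2u$. The same holds when the gluon is next to the antiquark.

For chirality B, choosing $k_{\bar q}$ as the reference momentum makes $\bar v\hat\epsilon_2u$ vanish. The remaining diagram is $-2g\,\bar v\hat\ell\hat\epsilon_2(\hat\ell+\hat p_2)u/(DD')$, and so

$$H_B=-\frac{4\sqrt2\,g}{[2\bar q]}\Big\langle\frac{\mathcal N}{DD'}\Big\rangle,\qquad \mathcal N=\langle2|\ell|\bar q]\,\langle q|\ell+p_2|\bar q].$$

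$H_A$ follows by exchanging $q$ and $\bar q$.

Let $P=k_q+k_{\bar q}$. To first order in the relative transverse momentum $k$ of the pair, $P$ is lightlike and

$$k_q=xP+k_\perp,\qquad k_{\bar q}=\bar xP-k_\perp,\qquad q_a=\bar zP+zp_2+q_\perp .$$

We represent the transverse vectors by complex numbers $k$ and $q$. The mass-shell conditions give $|q|^2=w\equiv z\bar z-r$. The angular average is uniform in the phase of $q$ and in $z\in[z_-,z_+]$. In these variables,

$$\mathcal N=\sqrt x\,\bar x\Big(q^*-\frac{zk^*}{\bar x}\Big)\Big(\bar z-\frac{qk^*}{\bar x}+\frac{q^*k}{x}\Big),$$

$$D=r-xz+2\,\mathrm{Re}\,kq^*+i0,\qquad D'=r-\bar x\bar z+2\,\mathrm{Re}\,kq^*+i0 .$$

Eq. (15) is equivalent to $\langle\mathcal N/DD'\rangle=\sqrt x\,k^*h(x)$, understood as a distribution in $x$.

For $|q|>|k|$, we expand in $k$ and average over the phase of $q$. The $z$ integrand of $h$ is then

$$-\frac{z\bar z+w+\bar x\bar zw\,(1/D+1/D')}{DD'}=\frac{z\bar z}{D^2}+\frac{\partial}{\partial z}\frac{\bar zw}{DD'}, \tag{22}$$

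where $D$ and $D'$ are taken at $k=0$. The equality uses $\bar zD+zD'=-w$. The first term on the right is the integral in Eq. (16).

Two contact terms arise at the ends of the $z$ range, where the propagators pinch. The exact relation is $\bar zD+zD'=-|q-k|^2$, up to an $O(|k|^2)$ shift of $z$. Partial fractions therefore give

$$\frac1{DD'}\to\frac{2\pi i\,\delta(x-\bar z)}{|q-k|^2},$$

up to terms whose singularity at $q=k$ is only logarithmic.

The first contact term comes from the total derivative in Eq. (22). It contributes

$$\frac{2\pi i}{\beta}\big[z_-\delta(x-z_-)-z_+\delta(x-z_+)\big].$$

The second comes from the disc $|q|<|k|$, where the expansion in $k$ is invalid. There

$$\frac{\mathcal N}{DD'}\to\frac{2\pi i\,r\sqrt x\;\delta(x-\bar z)}{q-k}.$$

The phase average of $1/(q-k)$ is $-\theta(|k|-|q|)/k$. At each end of the range, the disc occupies a fraction $|k|^2/\beta^2$ of the sphere. It therefore contributes

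$$-\frac{2\pi i\,r}{\beta^2}\big[\delta(x-z_-)+\delta(x-z_+)\big].$$

Since $r\pm\beta z_\pm=z_\pm^2$, the two contact terms add up to the second term of Eq. (16).

It remains to evaluate the moments. With $\chi=\ln(z/r-1)+i\pi$,

$$\int_0^1\!\frac{\xi\,d\xi}{(r-\xi z+i0)^2}=\frac1{z(r-z)}+\frac{\chi}{z^2},\qquad \int_0^1\!\frac{\xi^2d\xi}{(r-\xi z+i0)^2}=\frac2{z^2}+\frac1{z(r-z)}+\frac{2r\chi}{z^3}.$$

Using $z_\pm-r=z_\pm^2$, the required integrals over $[z_-,z_+]$ are

$$\int\frac{dz}z=\Lambda,\qquad\int\frac{dz}{z-r}=2\Lambda,\qquad\int\frac{dz}{(z-r)^2}=\frac\beta{r^2},\qquad \int\frac{\chi\,dz}{z^2}=\frac{i\pi\beta}r,$$

$$\int\chi\,dz=(1-2r)\Lambda-\beta+i\pi\beta,\qquad\int\frac{\chi\,dz}z=\int_0^\Lambda t\tanh\frac t2\,dt+i\pi\Lambda=\Theta .$$

The contact terms require $z_+^3+z_-^3=1-3r$ and $z_+^4+z_-^4=1-4r+2r^2$. We obtain

$$\begin{aligned}h(1)&=\frac1r-2+\frac{2(1-2r)\Lambda}\beta,\\ \int_0^1\xi h\,d\xi&=2+\frac{\Theta-(3-4r)\Lambda}\beta-\frac{i\pi(3-10r)}{\beta^2},\\ \int_0^1\xi^2h\,d\xi&=-1+\frac{2r(\Lambda-\Theta)}\beta-\frac{4\pi i\,r^2}{\beta^2}.\end{aligned}$$

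Inserting these into Eqs. (18) and (19) gives Eq. (12).
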